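\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\mathbb O}
\newcommand{\bK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fS}{\mathfrak S}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
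\newcommand{\mF}{\mathcal F}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mB}{\mathcal B}
\newcommand{\sS}{\mathscr S}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Jordan decomposition for Hitchin fibres]{Singular Hitchin fibres, non-abelian cameral data, and Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every fibre of the Hitchin map for an arbitrary reductive group, with no assumption on the cameral curve or on the centralisers of the Higgs field. Each fibre is a finite union of canonical locally closed substacks. Each of these is smooth over the nilpotent cone of a Levi subgroup on the normalised cameral curve, and is built from it by a tower of affine spaces and semistable Hessenberg varieties. We deduce that every Higgs bundle admits a nonabelianisation, we obtain explicit non-abelian cameral data for every sheet, and we extend the description to all Hitchin fibres of all real forms.
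\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The general fibre of the Hitchin map for a reductive group $G$ is essentially an abelian variety \cite{Hitchin1}. Donagi and Gaitsgory \cite{DG} extended this picture to the regular Higgs bundles in any fibre, which they described by torus bundles on the cameral curve. Away from the regular locus the known descriptions are more special. For $\mathrm{GL}_n$, a fibre is a moduli stack of torsion-free sheaves on a spectral curve \cite{BNR}, \cite{Schaub}. Certain singular fibres have been stratified by ``semi-abelian spectral data'' \cite{GO}, \cite{Hitchin2}, \cite{Horn1}, \cite{Horn2}. At the opposite extreme, the nilpotent cone is stratified by nilpotent orbits \cite{Laumon}, \cite{BD}.

Fr\"uh \cite{Fruh} proposed to organise the singular locus by the generic dimension $d$ of the centraliser of the Higgs field, which defines the centraliser strata $\mM^{\mathrm{gen},d}$. He studied the Higgs bundles whose centraliser dimension is constant along the curve, and which therefore take values in a sheet of $\fg$. For a smooth sheet these form stacks of torsors under non-abelian group schemes; following \cite{HS}, this is called a nonabelianisation. For a class of Dixmier sheets he also found cameral data for the abelianisations of these stacks. The case of non-constant centraliser dimension was left open for $G\neq\mathrm{GL}_n$.

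In this paper we treat all Higgs bundles. At the generic point of the curve, a Higgs field has a Jordan decomposition $\Phi=\Phi_s+\Phi_n$. This presents it as a nilpotent Higgs field for the Levi subgroup centralising $\Phi_s$. The difficulty is that $\Phi_s$ and $\Phi_n$ have poles along the discriminant. We remove the poles by a canonical chain of Hecke modifications, each as short as possible. The main point is that being as short as possible is itself a transversality condition, so that the ways of reversing the modifications form smooth and explicit varieties.

\subsection{The case $G=\mathrm{GL}_n$}

Write a characteristic polynomial as $\prod_j\xi_j^{m_j}$, with the $\xi_j$ distinct and irreducible. Let $C_j$ be the normalisation of the spectral curve of $\xi_j$. Our construction attaches to each Higgs bundle a parabolic vector bundle of rank $m_j$ on each $C_j$, with a nilpotent twisted endomorphism. The Higgs bundle is recovered from these by choosing finitely many points of affine spaces and finitely many weighted flags. Each flag $V^{\geq\bullet}$ lies in a vector space with an endomorphism $\psi$. Apart from equivariance under a finite cyclic group, it is subject to two conditions:
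\begin{itemize}
\item the Hessenberg condition $\psi V^{\geq c}\subseteq V^{\geq c-\delta}$, for a given $\delta>0$;
\item semistability: the weights sum to $0$, and the induced weights on each $\psi$-stable subspace have non-positive sum.
\end{itemize}
The first condition alone usually defines a singular variety. Together, the two always define a smooth one.

\subsection{Jordan decomposition for arbitrary $G$}

Let $\mM_a$ be the stack of $\mL$-twisted $G$-Higgs bundles on a curve $\Sigma$ with characteristic $a$. Normalising a reduced irreducible component of the cameral curve of $a$ gives a Galois cover $\hat\Sigma\to\Sigma$ with a tautological section $z$. Let $L$ be the generic centraliser of $z$.

A \emph{cameral datum} for $a$ is an equivariant parabolic $L$-bundle on $\hat\Sigma$ with a \emph{nilpotent} Higgs field $\nu$, which vanishes to prescribed orders along the discriminant (Definition \ref{def:datum}). These data form a stack $\mN_a$, which is a twisted global nilpotent cone for $L$. By a \emph{Hessenberg tower} we mean a composite of affine space bundles and of smooth families of flags of the kind just described (Definition \ref{def:tower}).

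\begin{theorem}[Theorem \ref{thm:main}]\label{thm:introA}
For every connected reductive group $G$ and every point $a$ of the Hitchin base, $\mM_a$ has a canonical decomposition into finitely many locally closed substacks $\mM_a^\bl$, with canonical morphisms
\[
J^\bl:\mM_a^\bl\longrightarrow\mN_a .
\]
Each $J^\bl$ is a Hessenberg tower, and in particular is smooth. It has at most $\rk G$ Hessenberg steps for each point of the discriminant. Away from the discriminant, the Jordan decomposition of the Higgs field is $z+\nu$.
\end{theorem}

The theorem holds for families, with the natural non-reduced structure on $\mN_a$. If the cameral curve is reduced, then $L$ is a torus and $\nu=0$. We then obtain semi-abelian data for all groups and all singularities: each stratum is smooth, and is a tower over a stack of torus bundles on $\hat\Sigma$.

\subsection{Centraliser strata and sheets}

The generic centraliser of $\Phi$ in $G$ is that of $\nu$ in $L$. So the centraliser stratification of any Hitchin fibre is pulled back from a nilpotent cone. One further modification makes the centraliser dimension constant.

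\begin{theorem}[Corollary \ref{cor:smooth}, Theorems \ref{thm:nonab} and \ref{thm:sheets}]\label{thm:introB}\leavevmode
\begin{itemize}
\item[(i)] Each $\mM_a\cap\mM^{\mathrm{gen},d}$ is the bijective image of a disjoint union of explicit smooth stacks.
\item[(ii)] Every Higgs bundle admits a nonabelianisation. It lies in a smooth locally closed substack of its Hitchin fibre which is a Hessenberg tower over a stack of torsors on an orbifold curve, for a group scheme whose fibres are the generic centraliser of the Higgs field.
\item[(iii)] For Higgs bundles with values in any sheet, $\nu$ has constant Jordan type. The modifications are given by the Dynkin characteristics of induced nilpotent orbits, and the flags range over fixed loci in explicit homogeneous spaces.
\end{itemize}
\end{theorem}

Part (iii) gives cameral data for the non-abelian fibres of \cite{Fruh} themselves. It applies over every point of the base, and the sheet need not be smooth or Dixmier.

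\subsection{Real groups}

Cameral data for real forms have been studied on the regular locus in \cite{GPPN}, \cite{HM}, \cite{Fruh} and \cite{FPN}. Because our construction involves no choices, it commutes with the Cartan involution.

\begin{theorem}[Theorem \ref{thm:real}]
Let $G_\R$ be any real form of $G$. The stack of all $G_\R$-Higgs bundles with characteristic $a$ decomposes into finitely many locally closed substacks, each of which is a Hessenberg tower over the fixed point stack of an involution of $\mN_a$.
\end{theorem}

\subsection{Relation to earlier work}

The passage from local to global is the gluing argument of Ng\^o's product formula \cite{Ngo}. Our local theory has two main predecessors.

Goresky, Kottwitz and MacPherson \cite{GKM} paved the affine Springer fibres of \emph{equivalued} regular semisimple elements by affine bundles over Hessenberg varieties. The filtration argument in Proposition \ref{prop:step}(i) is theirs. It needs the leading term to be a ``good vector'', and our new ingredient is Proposition \ref{prop:key}, which replaces this hypothesis by semistability.

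Tsai \cite{Tsai}, building on \cite{DeBacker} and \cite{KM}, gave an algorithm which stratifies an arbitrary affine Springer fibre by iterated smooth fibrations over generalised affine Springer fibres of a twisted Levi subgroup. The descent through a chain of twisted Levi subgroups, and the existence of some such local stratification, are therefore due to him; see also \cite{KV}. In place of his algorithm we use a single nearest-point projection for each root valuation. This makes the strata canonical, and lets us work in families and treat the nilpotent part by the same method.

The use of a shortest cocharacter goes back to Kempf \cite{Kempf} and Hesselink \cite{Hesselink}. Our semistability condition is the one used for period domains \cite{DOR}.

We describe the strata, but we do not determine how they are glued together. We also work with stacks throughout, and do not discuss the stability of the Higgs bundles.

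\subsection{Structure of the paper}

Section \ref{sec:hess} contains the finite-dimensional theory, and Section \ref{sec:hecke} studies a single modification. Theorem \ref{thm:introA} is proved in Section \ref{sec:jordan} and Theorem \ref{thm:introB} in Section \ref{sec:strata}. Section \ref{sec:examples} gives examples, and Section \ref{sec:real} treats real forms.

\subsection{Notational conventions}

We work over $\C$. The group $G$ is connected reductive, with maximal torus $T$ and Weyl group $W$. Levi subgroups contain $T$, and Lie algebras are written in gothic script. For a Levi subgroup $H$, its Chevalley map is $\chi_H:\fh\to\fc_H$. We fix a faithful representation $V$ of $G$ and put $\langle x,y\rangle=\mathrm{tr}_V(xy)$. This form is non-degenerate on each Levi subalgebra, and is rational and positive definite on $X_*(T)_\R$.

The curve $\Sigma$ is smooth, connected and projective, and $\mL$ is any line bundle on it. The letter $R$ denotes a finitely generated $\C$-algebra. If a finite group $\Gamma$ acts on a stack $\mathcal X$, then $\mathcal X^\Gamma$ is the stack of equivariant objects. A \emph{decomposition} of a stack is a family of locally closed substacks such that each $\C$-point lies in exactly one of them.

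\section{Semistable Hessenberg varieties}\label{sec:hess}

We introduce the varieties from which the strata are built, and prove that they are smooth. In this section and the next, $H$ is a Levi subgroup of $G$.

\subsection{Filtrations}

A real cocharacter $\lambda$ of a maximal torus of $H$ defines a decreasing filtration $U_\lambda^{\geq c}$ on each representation $U$. It also defines a parabolic subgroup $P_\lambda$, with Lie algebra $\fp_\lambda=\fh_\lambda^{\geq0}$. A \emph{filtration} is a real cocharacter taken up to conjugation by $P_\lambda$, and its \emph{type} is its $H$-conjugacy class. The filtrations of type $\lambda$ form the variety $H/P_\lambda$.

Any two filtrations have representatives in a common maximal torus. The inner product of these representatives is
\begin{equation}\label{eq:pairing}
\langle\lambda,\mu\rangle=\sum_{i,j}ij\,\dim\gr^i_\lambda\gr^j_\mu V ,
\end{equation}
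so it depends only on the filtrations. Summation by parts writes it as a constant plus a non-negative combination of the numbers $\dim(V_\lambda^{\geq i}\cap V_\mu^{\geq j})$. It is therefore upper semicontinuous on $H/P_\lambda\times H/P_\mu$.

For a nilpotent $e\in\fh$, the neutral element $h$ of an $\mathfrak{sl}_2$-triple $(e,h,f)$ defines the \emph{Dynkin filtration} of $e$; for $e=0$ we take $h=0$. We use the following standard facts \cite{CM}. The centraliser of $e$ in $\fh$ lies in $\fp_h$. The type of $h$ determines the orbit $He$, and $\overline{He}=H\cdot\fh_h^{\geq2}$. The orbit $P_he$ consists of the elements of $\fh_h^{\geq2}$ whose class in $\gr_h^2\fh$ lies in the open orbit.

The next lemma is a form of the optimality of the Dynkin filtration.

\begin{lemma}\label{lem:kempf}
Let $e$ be nilpotent with Dynkin filtration $h$. If $e\in\fh_\lambda^{\geq c}$ with $c>0$, then $\langle\lambda,h\rangle\geq\frac c2|h|^2$. In particular $|\lambda|\geq\frac c2|h|$.
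\end{lemma}

\begin{proof}
For a subquotient $U$ of $V$, put $\deg U=\sum_i i\dim\gr^i_\lambda U$. For $j>0$, the operator $e^j$ induces an isomorphism $\gr_h^{-j}V\to\gr_h^jV$, which raises the $\lambda$-filtration by at least $jc$. Hence, by \eqref{eq:pairing},
\[
\langle\lambda,h\rangle=\sum_{j>0}j\,(\deg\gr_h^jV-\deg\gr_h^{-j}V)\geq c\sum_{j>0}j^2\dim\gr_h^jV=\tfrac c2|h|^2 .
\]
The last statement follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Semistability and transversality}

\begin{definition}
Let $\psi\in\fh$ and let $\lambda$ be a filtration. The pair $(\psi,\lambda)$ is \emph{semistable} if $\langle\lambda,\mu\rangle\leq0$ for every filtration $\mu$ with $\psi\in\fp_\mu$.
\end{definition}

\begin{remark}\label{rmk:open}
Semistability is an open condition on $\fh\times H/P_\lambda$. Indeed, in a torus containing $\lambda$, any $\mu$ is a central cocharacter plus a non-negative combination of fundamental coweights $\omega$ with $P_\mu\subseteq P_\omega$. So only finitely many types of $\mu$ need to be tested. For each type, the conditions $\psi\in\fp_\mu$ and $\langle\lambda,\mu\rangle>0$ are closed, and $H/P_\mu$ is projective.
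\end{remark}

The following proposition is the source of all the smoothness statements in the paper.

\begin{proposition}\label{prop:key}
If $(\psi,\lambda)$ is semistable, then no non-zero element of $\fh_\lambda^{>0}$ commutes with $\psi$. Equivalently, $[\psi,\fh]+\fh_\lambda^{\geq0}=\fh$.
\end{proposition}

\begin{proof}
Suppose that $0\neq\xi\in\fh_\lambda^{>0}$ commutes with $\psi$. Then $\xi$ is nilpotent; let $h$ be its Dynkin filtration. Since $\psi$ centralises $\xi$, we have $\psi\in\fp_h$, so $\langle\lambda,h\rangle\leq0$ by semistability. But Lemma \ref{lem:kempf} gives $\langle\lambda,h\rangle>0$. The second statement follows by taking orthogonal complements.
\end{proof}

\begin{definition}
Let $\psi\in\fh\otimes R$, let $\lambda$ be a type, and let $\delta>0$. The \emph{semistable Hessenberg scheme}
\[
\Hess^{ss}(\psi;\lambda,\delta)\subseteq H/P_\lambda\times\Spec R
\]
is the locally closed subscheme of filtrations $\lambda'$ such that $\psi\in\fh_{\lambda'}^{\geq-\delta}$ and $(\psi,\lambda')$ is semistable at every point.
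\end{definition}

\begin{corollary}\label{cor:hess}
The scheme $\Hess^{ss}(\psi;\lambda,\delta)$ is smooth over $R$.
\end{corollary}

\begin{proof}
It is open in the zero scheme of a section of the vector bundle with fibres $\fh/\fh_{\lambda'}^{\geq-\delta}$. The vertical derivative of this section is the map $\fh/\fh_{\lambda'}^{\geq0}\to\fh/\fh_{\lambda'}^{\geq-\delta}$ induced by $\ad\psi$. It is surjective by Proposition \ref{prop:key}.
\end{proof}

\begin{definition}\label{def:tower}
A \emph{Hessenberg tower} is a finite composite of representable morphisms, each of which is one of the following:
\begin{itemize}
\item[(a)] a torsor under a vector bundle;
\item[(b)] an open and closed immersion;
\item[(c)] locally on the target, the fixed locus in a semistable Hessenberg scheme of a finite group, which acts by automorphisms of $\fh$ that multiply $\psi$ by scalars.
\end{itemize}
\end{definition}

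\begin{remark}\label{rmk:fixed}
In characteristic $0$, the fixed locus of a finite group acting on a smooth $R$-scheme is smooth over $R$. So Hessenberg towers are smooth. Moreover, if the group acts trivially on the base, the fixed locus in an equivariant torsor under a vector bundle is a torsor under the invariant subbundle. So if a finite group acts compatibly on all the steps of a tower, as in (c), then the fixed loci again form a Hessenberg tower.
\end{remark}

\section{Optimal Hecke modifications}\label{sec:hecke}

We study the shortest Hecke modification after which a local Higgs field becomes divisible by a given power of the local parameter. Put $\bO=\C[[u]]$ and $\bK=\C((u))$. The valuation $v$ is extended to finite extensions of $\bK$ with $v(u)=1$.

\subsection{Nearest points in the building}

Let $\mB$ be the extended Bruhat--Tits building of $H$ over $\bK$, with standard apartment $X_*(T)_\R$ and origin $o$. We use the following facts \cite{KP}.
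\begin{itemize}
\item[(B1)] The form $\langle\ ,\ \rangle$ makes $\mB$ a CAT(0) space. Any two points lie in an apartment, and every point has the form $g\cdot\eta$ with $g\in H(\bO)$ and $\eta\in X_*(T)_\R$. The stabiliser of $o$ is $H(\bO)$, and $u^{-\lambda}\cdot o=\lambda$ for $\lambda\in X_*(T)$. Thus the orbit of $o$ is the set of extensions to $\bO$ of the trivial torsor over $\bK$.
\item[(B2)] Each $y\in\mB$ has Moy--Prasad lattices $\fh_{y,r}\subset\fh(\bK)$, which depend $H(\bK)$-equivariantly on $y$. On the standard apartment, $\fh_{\eta,r}=\prod_{n}u^n\fh_\eta^{\geq r-n}$.
\item[(B3)] Let $g,g'\in H(\bO)$ have reductions $\bar g,\bar g'\in H$. The angle at $o$ between $g\cdot\lambda$ and $g'\cdot\mu$ has cosine $\langle\bar g\lambda,\bar g'\mu\rangle/|\lambda||\mu|$. (Initial segments of the two geodesics lie in the apartment of a torus which splits both filtrations.)
\item[(B4)] For a finite extension of $\bK$, the building $\mB$ is the set of Galois-fixed points in the building over the extension, compatibly with the metrics and the lattices \cite{Prasad}.
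\end{itemize}

For $\phi\in\fh(\bK)$ and $\delta>0$, put
\[
C_\delta(\phi)=\{y\in\mB\mid\phi\in\fh_{y,\delta}\}.
\]
By (B2) this set meets each apartment in a convex polyhedron, so it is convex.

\begin{lemma}\label{lem:nearest}
There are an integer $m\geq1$ and a constant $c$, depending only on $G$ and $V$, with the following property. Let $\phi\in\fh(\bO)$, let $\delta$ be a positive integer, and suppose that $C_\delta(\phi)\neq\emptyset$. Then $C_\delta(\phi)$ has a unique point nearest to $o$. This point has the form $g\cdot\eta$ with $g\in H(\bO)$, $m\eta\in X_*(T)$ and $|\eta|\leq c\delta$. It remains the nearest point over every finite extension of $\bK$.
\end{lemma}

\begin{proof}
Fix $g\in H(\bO)$, and let $\phi_\alpha$ be the root components of $\Ad(g^{-1})\phi$. If the set $\{\eta\mid g\cdot\eta\in C_\delta(\phi)\}$ is non-empty, it is defined by the inequalities $\alpha(\eta)\geq b_\alpha$. Here $\alpha$ runs over the roots with $\phi_\alpha\neq0$, and $b_\alpha=\delta-v(\phi_\alpha)$ is an integer at most $\delta$.

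Let $\alpha^\sharp$ be the vector dual to $\alpha$. The point of least norm in this polyhedron has the form $\eta=\sum_{\alpha\in I}m_\alpha\alpha^\sharp$, where $m_\alpha\geq0$, the set $I$ is linearly independent, and $\alpha(\eta)=b_\alpha$ for $\alpha\in I$. There are finitely many possibilities for $I$. So the denominator of $\eta$ is bounded, and $\sum m_\alpha\leq c|\eta|$ for a constant $c$. Then $|\eta|^2=\sum m_\alpha b_\alpha\leq c\delta|\eta|$.

Only finitely many $\eta$ therefore occur as $g$ varies, and a nearest point exists. It is unique because $C_\delta(\phi)$ is convex and $\mB$ is CAT(0). Over a finite extension, the nearest point is Galois-fixed by uniqueness, so it lies in $\mB$ by (B4).
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\phi'\in\fh(\bO)$, so that $o\in C=C_\delta(u^\delta\phi')$. Let $x=g\cdot\lambda$ with $g\in H(\bO)$. Then $o$ is the point of $C$ nearest to $x$ if and only if $(\phi'(0),\bar g\lambda)$ is semistable.
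\end{lemma}

\begin{proof}
In a CAT(0) space, $o$ is the nearest point of the convex set $C$ if and only if every angle $\angle_o(x,y)$ with $y\in C\setminus\{o\}$ is at least $\pi/2$ \cite[II.1.9, II.2.4]{BH}. By (B2), if $g'\cdot\mu\in C$ then $\phi'(0)\in\fp_{\bar g'\mu}$. Conversely, if $\phi'(0)\in\fp_{\bar g'\mu}$ then $g'\cdot\epsilon\mu\in C$ for small $\epsilon>0$. Now apply (B3).
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\phi\in\fh(\bO)$, and suppose that $\phi(0)$ is nilpotent with Dynkin filtration $h$. Then every point of $C_\delta(\phi)$ has distance at least $\frac\delta2|h|$ from $o$.
\end{lemma}

\begin{proof}
If $g\cdot\mu\in C_\delta(\phi)$, then $\phi(0)\in\fh_{\bar g\mu}^{\geq\delta}$ by (B2). Apply Lemma \ref{lem:kempf}.
\end{proof}

\subsection{Optimal modifications in families}

An \emph{$H$-pair} over a ring is an $H$-torsor $E$ together with a section $\phi$ of $\ad E$. For a dominant $\lambda\in X_*(T)$, let $\Gr^\lambda$ be the $H[[u]]$-orbit of $u^{-\lambda}$ in the affine Grassmannian. It maps to $H/P_\lambda$ by $gu^{-\lambda}\mapsto\bar g\lambda$. For a torsor $E'$ over $R[[u]]$, the twisted form $\Gr^\lambda(E')$ parametrises modifications of $E'$, and each of these defines a filtration on the fibre $E'|_{u=0}$. Fix a positive integer $\delta$.

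\begin{definition}
An \emph{optimal modification of type $\lambda$} from $(E,\phi)$ to $(E',\phi')$, both pairs over $R[[u]]$, is an isomorphism $E\cong E'$ over $R((u))$ such that:
\begin{itemize}
\item $\phi=u^\delta\phi'$ and $E\in\Gr^\lambda(E')$;
\item the pair consisting of $\phi'(0)$ and the filtration defined by $E$ is semistable at every point of $\Spec R$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:criterion}, for $R=\C$ the second condition says that $E'$ is the point of $C_\delta(\phi)$ nearest to $E$. The distance between them is $|\lambda|$.

\begin{proposition}\label{prop:step}\leavevmode
\begin{itemize}
\item[(i)] For fixed $(E',\phi')$, the optimal modifications of type $\lambda$ to $(E',\phi')$ are represented by a Hessenberg tower over $\Spec R$. More precisely, it is an iterated affine space bundle over $\Hess^{ss}(\phi'(0);\lambda,\delta)$.
\item[(ii)] For fixed $(E,\phi)$, the optimal modifications of type $\lambda$ from $(E,\phi)$ are represented by a locally closed subscheme of $\Spec R$. These subschemes are disjoint for distinct $\lambda$, and are empty if $|\lambda|>c\delta$.
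\end{itemize}
\end{proposition}

\begin{proof}
(i) Trivialise $E'$ \'etale locally on $R$. Write $\fh^{\geq j}=\fh_\lambda^{\geq j}$, and put
\[
\Lambda=\Ad(u^{-\lambda})\fh[[u]]=\prod_nu^n\fh^{\geq-n}.
\]
Let $K_\lambda\subseteq H[[u]]$ be the stabiliser of $u^{-\lambda}$, and let $K^n$ be the kernel of reduction modulo $u^n$. Put $\Gr_n=H[[u]]/K_\lambda K^{n+1}$. Then $\Gr_0=H/P_\lambda$, and $\Gr_n=\Gr^\lambda$ for large $n$. For $n\geq1$, the map $\Gr_n\to\Gr_{n-1}$ is a torsor under a vector bundle with fibre $\fh/\fh^{\geq-n}$.

Let $Y_n\subseteq\Gr_n\times\Spec R$ be defined by semistability together with the condition
\[
\Ad(g^{-1})\phi'\in u^{-\delta}\Lambda+u^{n+1}\fh[[u]],
\]
which is invariant under $K_\lambda K^{n+1}$. Then $Y_0=\Hess^{ss}(\phi'(0);\lambda,\delta)$, and for large $n$ the scheme $Y_n$ represents the functor in (i).

Over $Y_{n-1}$, the subscheme $Y_n$ is cut out by the class in $\fh/\fh^{\geq-n-\delta}$ of the coefficient of $u^n$ in $\Ad(g^{-1})\phi'$. Replacing $g$ by $g\exp(u^n\xi)$ adds $[\psi,\xi]$ to this coefficient, where $\psi=\Ad(\bar g^{-1})\phi'(0)$. So the equation is affine-linear, with linear part
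\begin{equation}\label{eq:linear}
\ad\psi:\fh/\fh^{\geq-n}\longrightarrow\fh/\fh^{\geq-n-\delta}.
\end{equation}
This map is surjective at every point, by Proposition \ref{prop:key}. Hence $Y_n\to Y_{n-1}$ is a torsor under its kernel.

(ii) Consider the modifications $E'$ of $E$ which lie in the closure of the Schubert cell of type $-\lambda$ and satisfy $\phi\in u^\delta\ad E'$. They form a projective $R$-scheme $\overline Z$. By Remark \ref{rmk:open}, the functor in (ii) is represented by an open subscheme $Z\subseteq\overline Z$.

Over a $\C$-point of $\Spec R$, each point of $\overline Z$ is a point of $C_\delta(\phi)$ at distance at most $|\lambda|$ from $E$. So if the fibre meets $Z$, it consists of a single point, the nearest one. Thus $Z$ maps to the complement of the closed image of $\overline Z\setminus Z$, and over this open set it is proper and injective. To see that it is a closed immersion there, it remains to show that its fibres have no non-zero tangent vectors.

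At a point of $Z$, trivialise $E'$ so that $\ad E=\Lambda$. A tangent vector to the fibre is a class $\xi\in\Lambda/(\Lambda\cap\fh[[u]])$ with $[\xi,\phi']\in\fh[[u]]$. If $\xi$ has a pole of order $n>0$, its leading coefficient lies in $\fh^{\geq n}$ and commutes with $\phi'(0)$. This contradicts Proposition \ref{prop:key}, so $\xi=0$.

The remaining statements follow from Lemma \ref{lem:nearest}.
\end{proof}

\section{The Jordan decomposition of a Hitchin fibre}\label{sec:jordan}

We now alternate optimal modifications with reductions to Levi subgroups. Fix a point $a$ of the Hitchin base.

\subsection{Cameral data}

We first recall how a Higgs field determines a Levi reduction.

\begin{lemma}\label{lem:levi}
Let $H\subseteq H'$ be Levi subgroups, let $A$ be a $\C$-algebra, and let $s\in\ft\otimes A$. Suppose that $\alpha(s)$ is invertible for every root $\alpha$ of $H'$ which is not a root of $H$. Then extension of structure group is an equivalence from $H$-pairs over $A$ with characteristic $\chi_H(s)$ to $H'$-pairs over $A$ with characteristic $\chi_{H'}(s)$.
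\end{lemma}

\begin{proof}
Let $\fc_H^\circ\subseteq\fc_H$ be the locus where the product of these roots is non-zero, and let $\fh^\circ$ be its preimage in $\fh$. We must show that
\[
H'\times^H\fh^\circ\longrightarrow\fh'\times_{\fc_{H'}}\fc_H^\circ
\]
is an isomorphism. The source is \'etale over $\fh'$, because $\ad x$ is invertible on $\fh'/\fh$ for $x\in\fh^\circ$. The target is \'etale over $\fh'$, because $\fc_H^\circ\to\fc_{H'}$ is \'etale. Finally, the map is bijective by the Jordan decomposition, since $Z_{H'}(x)\subseteq H$ for $x\in\ft\cap\fh^\circ$.
\end{proof}

Let $\pi:\hat\Sigma\to\Sigma$ be the normalisation of a reduced irreducible component of the cameral curve of $a$. Let $z\in H^0(\hat\Sigma,\ft\otimes\pi^*\mL)$ be the tautological section. The roots vanishing identically on $z$ are the roots of a Levi subgroup $L$, and $z$ takes values in the centre $\fz$ of $\fl$. The Galois conjugates of $z$ lie in its $W$-orbit. So $\pi$ is Galois, with group $\Gamma\subseteq N_G(L)/L$, and $z$ is $\Gamma$-equivariant. Let $\tilde L\subseteq N_G(L)$ be the preimage of $\Gamma$.

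For $p\in\Sigma$, choose a local parameter $t$, a local trivialisation of $\mL$ and a point of $\hat\Sigma$ above $p$. Then $z$ has a Puiseux expansion $z=\sum_{r\geq0}z_rt^r$. We write $z_{<r}$, $z_{\leq r}$ and $z_{\geq r}$ for its partial sums. The \emph{root valuations} at $p$ are the $t$-adic orders of the series $\alpha(z)$, for the roots $\alpha$ outside $L$. Let $D_a$ be the effective $\Q$-divisor whose multiplicity at $p$ is the largest root valuation (with $D_a=0$ if $L=G$). We call its support the \emph{discriminant}. Outside it, $\pi$ is \'etale.

It will be useful to allow any $\Q$-divisor $D\geq D_a$. Let $\Delta$ be the support of $D$ and put $U=\Sigma\setminus\Delta$. Let $N_0$ be a common multiple of the ramification indices of $\pi$ and the denominators of $D$. Put $N=2N_0m^{\rk G+1}$, with $m$ as in Lemma \ref{lem:nearest}. Let $\sS$ be the $N$-th root stack of $\Sigma$ along $\Delta$. Then $D$ is a Cartier divisor on $\sS$, and $\pi^{-1}(U)$ extends to a $\Gamma$-torsor $\hat\sS\to\sS$.

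\begin{definition}\label{def:datum}
A \emph{cameral datum} for $(a,D)$ is a triple $(\mF,\iota,\nu)$, where:
\begin{itemize}
\item $\mF$ is an $\tilde L$-torsor on $\sS$;
\item $\iota:\mF/L\cong\hat\sS$ is an isomorphism of $\Gamma$-torsors;
\item $\nu$ is a section of $\mF(\fl)\otimes\mL(-D)$ with $\chi_L(\nu)=0$.
\end{itemize}
We denote the stack of cameral data by $\mN_{a,D}$, and we put $\mN_a=\mN_{a,D_a}$.
\end{definition}

\begin{remark}\label{rmk:overU}
A cameral datum defines a Higgs bundle $(\mF\times^{\tilde L}G,\,z+\nu)$ on $\sS$ with characteristic $a$. Conversely, apply Lemma \ref{lem:levi} to $L\subseteq G$ on $\pi^{-1}(U)$. It shows that every family of Higgs bundles on $U$ with characteristic $a$ comes from a unique cameral datum on $U$. So $\mN_{a,D}$ is the full substack of those Higgs bundles on $\sS$ for which this datum extends over $\Delta$, with $\nu$ vanishing along $D$. This description does not depend on the chosen component of the cameral curve.
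\end{remark}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
The stack $\mM_a$ has a decomposition into finitely many locally closed substacks $\mM_a^\bl$, with Hessenberg towers $J^\bl:\mM_a^\bl\to\mN_{a,D}$. Over $U$, the morphism $J^\bl$ is the equivalence of Remark \ref{rmk:overU}. For $D=D_a$, the tower has at most $\rk G$ Hessenberg steps for each point of $\Delta$.
\end{theorem}

We construct the strata near each point of $\Delta$, and then glue.

\subsection{The chain of modifications at a point}\label{sbn:chain}

Fix $p\in\Delta$ and put $u=t^{1/N}$. Let
\[
0=r_0<r_1<\dots<r_k
\]
be the set consisting of $0$, the root valuations at $p$, and the multiplicity of $D$ at $p$. Put $H_i=Z_G(z_r\mid r\leq r_i)$. The roots of $H_i$ are those for which $\alpha(z)$ has order greater than $r_i$. Thus
\[
H_0\supseteq H_1\supseteq\dots\supseteq H_k=L,
\]
and $z_{<r_i}$ is central in $\fh_{i-1}$. The $i$-th inclusion is strict if $r_i$ is a root valuation. So $k\leq\rk G+1$, and $k\leq\rk G$ if $D=D_a$.

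By Lemma \ref{lem:levi}, a $G$-pair $(E,\Phi)$ over $R((u))$ with characteristic $a$ has a canonical reduction to $L$, in which $\Phi=z+\nu$. It therefore has a canonical reduction to each $H_i$, and the partial sums of $z$ are sections of $\ad E$.

Let $\mY_i(R)$ be the groupoid of $G$-pairs over $R[[u]]$ with characteristic $a$ such that:
\begin{itemize}
\item the canonical $H_i$-reduction extends to a reduction $E_{H_i}$ over $R[[u]]$;
\item $\Phi-z_{\leq r_i}\in t^{r_i}\ad E_{H_i}$.
\end{itemize}
By Lemma \ref{lem:levi}, $\mY_0$ contains all pairs with characteristic $a$.

For $1\leq i\leq k$, put $\delta_i=N(r_i-r_{i-1})$. An object of $\mY_{i-1}$ gives an $H_{i-1}$-pair $(E_{H_{i-1}},\phi_i)$, and we are interested in dividing $\phi_i$ by $u^{\delta_i}$. Here
\begin{equation}\label{eq:phi}
\phi_i=t^{-r_{i-1}}(\Phi-z_{<r_i}),\qquad
\phi_i'=t^{-r_i}(\Phi-z_{<r_i})=u^{-\delta_i}\phi_i .
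\end{equation}

\begin{lemma}\label{lem:Yi}
Passing from $\Phi$ to $\phi_i'$ identifies $\mY_i(R)$ with the groupoid of $H_{i-1}$-pairs over $R[[u]]$ with characteristic $\chi_{H_{i-1}}(t^{-r_i}z_{\geq r_i})$.
\end{lemma}

\begin{proof}
Translation by a central element and multiplication by a scalar both descend to $\fc_{H_i}$. Also, equality of characteristics can be checked over $R((u))$. So $\mY_i(R)$ is the groupoid of $H_i$-pairs $(E',\phi_i')$ over $R[[u]]$ with characteristic $\chi_{H_i}(t^{-r_i}z_{\geq r_i})$. A root of $H_{i-1}$ which is not a root of $H_i$ is non-zero on $z_{r_i}$, so Lemma \ref{lem:levi} applies.
\end{proof}

Let $\mZ_i^\lambda$ be the stack of objects of $\mY_{i-1}$ equipped with an optimal modification of type $\lambda$ from $(E_{H_{i-1}},\phi_i)$, for $\delta=\delta_i$. By Lemma \ref{lem:Yi} we obtain a correspondence
\begin{equation}\label{eq:corr}
\mY_{i-1}\longleftarrow\mZ_i^\lambda\longrightarrow\mY_i ,
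\end{equation}
which does not change the pair over $R((u))$. By Proposition \ref{prop:step}, the left arrow is an immersion and the right arrow is a Hessenberg tower.

Replacing $z$ by a $W$-conjugate conjugates the groups $H_i$. It does not change the corresponding subgroup schemes of $\mathrm{Aut}(E)$, or the partial sums of $z$ as sections of $\ad E$. Hence $\mY_i$, the union $\coprod_\lambda\mZ_i^\lambda$, and the steps $Y_n$ of its tower do not depend on this choice. In particular, the Galois group $\mu_N$ of $\C((u))$ over $\C((t))$ acts on all of them, possibly permuting the types. Only $\mu_N$-stable types will occur below.

Let $\mY(R)$ be the groupoid of $G$-pairs over $R[[t]]$ with characteristic $a$. It is the open and closed part of $\mY_0^{\mu_N}$ on which $\mu_N$ acts trivially on the fibre of $E$ at $u=0$. For a sequence $\bl=(\lambda_1,\dots,\lambda_k)$, define the stack of \emph{chains}
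\[
\mathcal C^\bl=\mY\times_{\mY_0^{\mu_N}}(\mZ_1^{\lambda_1})^{\mu_N}\times_{\mY_1^{\mu_N}}\cdots\times_{\mY_{k-1}^{\mu_N}}(\mZ_k^{\lambda_k})^{\mu_N}.
\]

\begin{proposition}\label{prop:local}
The morphisms $\mathcal C^\bl\to\mY$ form a finite decomposition of $\mY$. Each morphism $\mathcal C^\bl\to\mY_k^{\mu_N}$ is a Hessenberg tower with $k$ Hessenberg steps.
\end{proposition}

\begin{proof}
Take $\mu_N$-fixed points in \eqref{eq:corr}. The left arrow remains an immersion, and the right arrow remains a Hessenberg tower by Remark \ref{rmk:fixed}. The two morphisms in the statement are composites of base changes of these arrows and of the open and closed immersion $\mY\to\mY_0^{\mu_N}$. By Proposition \ref{prop:step}(ii), the $\mathcal C^\bl$ are disjoint, and only finitely many are non-empty.

It remains to show that each $\C$-point $E_0$ of $\mY$ admits a chain. Put $N_i=N_0m^i$, which divides $N$. We construct $E_i\in\mY_i(\C)$ inductively, defined over $\C[[t^{1/N_i}]]$. Note that $z$ is defined over $\C[[t^{1/N_0}]]$, and that $N_0r_j$ is an integer for all $j$.

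Suppose that $E_{i-1}$ is given, and work over $\C((t^{1/N_{i-1}}))$. Torsors under connected groups over this field are trivial, so we may write $\phi_i=t^{-r_{i-1}}(z_{\geq r_i}+\nu)$ with $\nu\in\fl$ nilpotent. By the Jacobson--Morozov theorem, $\nu$ is conjugate under $L$ to $t^{2n}\nu$ for every $n$. So a conjugate of $\phi_i$ is divisible by $t^{r_i-r_{i-1}}$, and the corresponding convex set is non-empty.

By Lemma \ref{lem:nearest}, its point nearest to $E_{i-1}$ is a torsor $E_i$ over $\C[[t^{1/N_i}]]$, and it remains the nearest point over $\C((u))$. By Lemma \ref{lem:criterion}, this is an optimal modification. It is unique, and hence $\mu_N$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Beauville--Laszlo gluing \cite{BL}, an object of $\mM_a(R)$ consists of:
\begin{itemize}
\item a Higgs bundle with characteristic $a$ on $U\times\Spec R$;
\item an object of $\mY(R)$ for each $p\in\Delta$;
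\item identifications of these over the punctured discs.
\end{itemize}
Apply the same gluing equivariantly on the charts $u^N=t$ of $\sS$. By Remark \ref{rmk:overU}, it shows that $\mN_{a,D}$ has the same description with $\mY_k^{\mu_N}$ in place of $\mY$. Indeed, the condition $\Phi-z_{\leq r_k}\in t^{r_k}\ad E_L$ says that $\nu$ vanishes to order $r_k$.

Now choose a sequence $\bl_p$ for each $p\in\Delta$, and define $\mM_a^\bl$ by the same description with $\mathcal C^{\bl_p}$ in place of $\mY$. The morphisms $\mM_a\leftarrow\mM_a^\bl\to\mN_{a,D}$ are base changes of products of the morphisms in Proposition \ref{prop:local}. The theorem follows.
\end{proof}

\begin{remark}
The chain attached to a Higgs bundle depends only on $D$. It is independent of $N$ by Lemma \ref{lem:nearest}. It is independent of $V$ because the building and the set $C_\delta(\phi)$ are both products over the simple factors and the centre. Changing $t$ or the trivialisation of $\mL$ changes the partial sums of $z$ by central terms, which affect none of the conditions.
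\end{remark}

\begin{remark}
The dimensions can be read off from \eqref{eq:linear}. Let $\Lambda$ and $\Lambda'$ be the adjoint lattices of the $H_{i-1}$-reductions of $E_{i-1}$ and $E_i$. The $i$-th step has relative dimension
\[
\dim\Big(\frac{\Lambda'}{\Lambda'\cap\Lambda}\Big)^{\mu_N}-\dim\Big(\frac{t^{r_i}\Lambda'}{t^{r_i}\Lambda'\cap t^{r_{i-1}}\Lambda}\Big)^{\mu_N}.
\]
\end{remark}

\begin{corollary}
If the cameral curve of $a$ is reduced, then every stratum $\mM_a^\bl$ is smooth. It is a Hessenberg tower over a torsor for the Picard stack of $\Gamma$-equivariant $T$-bundles on $\hat\sS$.
\end{corollary}

\begin{proof}
Here $L=T$, so $\chi_L(\nu)=0$ means $\nu=0$. Any two pairs $(\mF,\iota)$ differ by a torsor under the torus $\hat\sS\times^\Gamma T$.
\end{proof}

\section{Centraliser strata and nonabelianisation}\label{sec:strata}

We apply Theorem \ref{thm:main} to the stratification of \cite{Fruh}. For a Higgs bundle in $\mM_a$, the generic value of $\nu$ on the connected curve $\hat\Sigma$ lies in a nilpotent $L$-orbit $\mO=Le$. This orbit is stable under $\tilde L$. We call it the \emph{generic type} of the Higgs bundle. The generic centraliser of the Higgs field is $Z_L(e)$.

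\subsection{Smooth models for the centraliser strata}

We follow the treatment of the nilpotent cone in \cite{Laumon} and \cite{BD}. Let $h$ be the Dynkin filtration of $e$, and let $Q$ be its stabiliser in $\tilde L$. Let $\tilde\mN^\mO$ be the stack of cameral data in $\mN_a$ with a reduction $\mF_Q$ such that $\nu$ takes values in $\fl_h^{\geq2}$, and generically in $P_he$ on each fibre.

\begin{corollary}\label{cor:smooth}
The stacks $\mM_a^\bl\times_{\mN_a}\tilde\mN^\mO$ are smooth. Their disjoint union, over all $\bl$ and all $\mO$ with $\dim Z_L(e)=d$, maps to $\mM_a$ by a monomorphism whose image is $\mM_a\cap\mM^{\mathrm{gen},d}$.
\end{corollary}

\begin{proof}
We have $\mO=\tilde L\times^QP_he$. So on the dense open set where $\nu$ lies in $\mO$, the reduction $\mF_Q$ exists and is unique. Hence $\tilde\mN^\mO\to\mN_a$ is a monomorphism. For a $\C$-point the reduction extends over $\sS$, because $\tilde L/Q=L/P_h$ is projective.

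The deformation complex of $\tilde\mN^\mO$ is
\[
\ad\nu:\mF_Q(\fl_h^{\geq0})\longrightarrow\mF_Q(\fl_h^{\geq2})\otimes\mL(-D_a).
\]
Its cokernel is torsion, so its second hypercohomology vanishes and $\tilde\mN^\mO$ is smooth. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Non-constant centraliser dimension}

Let $\mN_{a,D}^\mO\subseteq\mN_{a,D}$ be the locally closed substack on which $\nu$ takes all its values in $\mO$. Here $\nu$ is regarded as a section of $\mF(\fl)\otimes\mL(-D)$. Since $L$ acts transitively on $\mO$, any two such data are locally isomorphic. So a point of $\mN_{a,D}^\mO$ identifies this stack with the stack ${\bf B}_\sS\mathcal I$ of torsors under its automorphism group scheme $\mathcal I$. This group scheme is smooth, with fibres $Z_L(e)$, and therefore ${\bf B}_\sS\mathcal I$ is smooth.

\begin{theorem}\label{thm:nonab}
Let $(E,\Phi)\in\mM_a(\C)$ have generic type $\mO$. There is a divisor $D_1\geq D_a$ such that, for every $D\geq D_1$, the cameral datum of $(E,\Phi)$ lies in $\mN_{a,D}^\mO$. Thus $(E,\Phi)$ lies in a smooth locally closed substack of $\mM_a$ which is a Hessenberg tower over ${\bf B}_\sS\mathcal I$.
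\end{theorem}

\begin{proof}
Where $D$ exceeds $D_a$, the chain has one extra step, in which the group is $L$. The central summand of $\phi_k$ does not affect this step. The datum for $D_a$ leaves $\mO$ at only finitely many points. So it suffices to prove the following claim.

\emph{Let $\phi\in\fl(\bO)$ have generic value in $\mO$. Then its optimal modification satisfies $\phi'(0)\in\mO$ for all large $\delta$, and for all $\delta$ if $\phi(0)\in\mO$.}

Over a finite extension, $\phi$ is conjugate to $e$. So there is a torsor $x_*$, at some distance $b$ from $o$, at which $\phi$ is integral with reduction in $\mO$. If $\phi(0)\in\mO$, take $x_*=o$ and $b=0$. Let $\lambda$ be the filtration of the optimal modification. Lemma \ref{lem:lower}, applied at $x_*$, and the triangle inequality give
\[
|\lambda|\geq\tfrac\delta2|h|-b .
\]

The element $\psi=\phi'(0)$ lies in $\overline\mO$. Let $h'$ be its Dynkin filtration, and represent $\lambda$ and $h'$ in a common torus. Since $\psi\in\fl_\lambda^{\geq-\delta}\cap\fl_{h'}^{\geq2}$, we have $\psi\in\fp_\mu$ for $\mu=\lambda+\frac\delta2h'$. Semistability gives $|\lambda|^2\leq-\frac\delta2\langle\lambda,h'\rangle$, and hence $|\lambda|\leq\frac\delta2|h'|$. Therefore
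\begin{equation}\label{eq:gap}
|h'|\geq|h|-2b/\delta .
\end{equation}

On the other hand, $\psi\in\overline\mO$ means that $\psi\in\fl_h^{\geq2}$ for some filtration $h$ of the Dynkin type of $\mO$. Lemma \ref{lem:kempf} gives $\langle h,h'\rangle\geq|h'|^2$. So $|h'|\leq|h|$, with equality only if $h'=h$, in which case $\psi\in\mO$. There are finitely many nilpotent orbits, so \eqref{eq:gap} forces equality when $\delta$ is large or $b=0$.
\end{proof}

\subsection{Non-abelian cameral data for sheets}

When the centraliser dimension is constant, the chain can be computed. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in a Levi subalgebra $\fh$, with centraliser $A\subseteq H$ and Slodowy slice $\fS=e+\fh^f$. Let $\delta$ be even, and let $\lambda=-\frac\delta2h$; this has the same type as $\frac\delta2h$. Then $\gr_\lambda^{-\delta}\fh$ is the $2$-eigenspace of $h$. Let $\Hess^\circ(\psi)$ be the variety of filtrations $\lambda'$ of type $\lambda$ such that $\psi\in\fh_{\lambda'}^{\geq-\delta}$ and the class of $\psi$ in $\gr_{\lambda'}^{-\delta}\fh$ lies in the open orbit.

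\begin{proposition}\label{prop:sheetstep}\leavevmode
\begin{itemize}
\item[(i)] Let $\phi=u^\delta\phi'$, where $(E,\phi)$ and $(E',\phi')$ are pairs over $\bO$. Suppose that $E\in\Gr^\lambda(E')$, with filtration in $\Hess^\circ(\phi'(0))$. Then $\phi(0)\in He$, and the modification is optimal. In particular $\Hess^\circ\subseteq\Hess^{ss}$.
\item[(ii)] Let $\phi\in\fh(\bO)$ satisfy $\phi(0)=e$ and $\chi_H(u^{-\delta}\phi)\in\fc_H(\bO)$. Suppose that the generic centraliser dimension of $\phi$ is $\dim Z_H(e)$. Then its optimal modification is as in (i), and $\dim Z_H(\phi'(0))=\dim Z_H(e)$.
\item[(iii)] Suppose that $\dim Z_H(\psi)=\dim Z_H(e)$ and $\Hess^\circ(\psi)\neq\emptyset$. Then $\psi$ can be conjugated into $\fS$, after which
\[
\Hess^\circ(\psi)\cong Z_H(\psi)/Z_A(\psi).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Trivialise $E'$ so that $E=u^{-\lambda}E'$. In the corresponding trivialisation of $E$ we have $\phi=\Ad(u^\lambda)u^\delta\phi'$. Thus $\phi(0)\in\fh_h^{\geq2}$, and its component of weight $2$ is that of $\phi'(0)$. So $\phi(0)\in P_he$. By Lemma \ref{lem:lower}, no point of $C_\delta(\phi)$ is nearer to $E$ than $E'$. For the last statement, take $\phi'$ to be constant.

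(ii) The map $H\times\fS\to\fh$ is smooth. So after conjugating by $H(\bO)$ we may assume that $\phi\in\fS(\bO)$. All centralisers on $\fS$ have dimension at most $\dim Z_H(e)$. Let $X\subseteq\fS$ be the closed subvariety on which equality holds, so that $\phi\in X(\bO)$.

The action $s*x=s^2\Ad(s^{-h})x$ of $\mathbb G_m$ preserves $X$ and contracts it to $e$. A nilpotent element of $X$ has $e$ in the closure of its orbit, so it lies in $He\cap\fS=\{e\}$. Hence the equivariant map $\chi_H:X\to\fc_H$ is finite.

Put $\phi'=u^{-\delta/2}*\phi\in X(\bK)$. Its characteristic is integral, so $\phi'\in X(\bO)$ by finiteness. Now $\phi=\Ad(u^\lambda)u^\delta\phi'$ and $\phi'(0)\in X\subseteq\fS$, so we are in the situation of (i).

(iii) By \cite[Lemma 2.1]{GG}, the unipotent radical of $P_\lambda$ acts freely on $e+\fh_\lambda^{>-\delta}$, with $\fS$ as a global slice. The set of elements of $\fh_\lambda^{\geq-\delta}$ with class in the open orbit is therefore $P_\lambda\times^A\fS$. It follows that
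\[
\Hess^\circ(\psi)=\{g\in H\mid\Ad(g^{-1})\psi\in\fS\}/A .
\]
Assume that $\psi\in\fS$. By the contracting action, any sheet containing $\psi$ also contains $e$. Katsylo's theorem \cite[Theorem 0.3]{Katsylo} states that conjugate points in the intersection of such a sheet with $\fS$ are conjugate under $A$. So the set of $g$ above is $Z_H(\psi)A$.
\end{proof}

Take $D=D_a$, and use the notation of Section \ref{sbn:chain} at each $p\in\Delta$. Let $\mO_i=\Ind_L^{H_i}\mO$ be the induced orbit, and let $h_i$ be its Dynkin characteristic.

\begin{theorem}\label{thm:sheets}
A Higgs bundle in $\mM_a(\C)$ of generic type $\mO$ has constant centraliser dimension if and only if the following hold:
\begin{itemize}
\item[(a)] its cameral datum lies in $\mN_{a,D_a}^\mO$;
\item[(b)] for each $p\in\Delta$ and each $i$, the $i$-th modification has type $\frac12\delta_ih_{i-1}$, and its filtration lies in $\Hess^\circ(\phi_i'(0))$.
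\end{itemize}
These Higgs bundles are therefore the points of an open substack of a Hessenberg tower over ${\bf B}_\sS\mathcal I$. Its filtrations range over unions of components of the $\mu_N$-fixed loci in the homogeneous spaces of Proposition \ref{prop:sheetstep}(iii).
\end{theorem}

\begin{proof}
Put $d=\dim Z_L(e)$. Over $U$, the centraliser of $\Phi$ is that of $\nu$. At $p\in\Delta$, let $n_i\in\fh_i$ be the value at $u=0$ of $t^{-r_i}(\Phi-z_{\leq r_i})$ on $E_i$. It is nilpotent, and
\[
\Phi(p)=z_0+n_0,\qquad\phi_i(0)=n_{i-1},\qquad\phi_i'(0)=z_{r_i}+n_i .
\]
The element $n_k$ is the value of the datum $\nu$ at $p$.

The nilpotent elements in the closure of $H_i\cdot(\fz+\mO)$ form the closure of $\mO_i$, and $\mO_i$ has centraliser dimension $d$ \cite{LS}, \cite{Borho}. So $\dim Z_{H_i}(n_i)=d$ if and only if $n_i\in\mO_i$. In particular, $\Phi(p)$ has centraliser dimension $d$ if and only if $n_0\in\mO_0$.

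Each $\phi_i$ has generic centraliser dimension $d$. If $n_{i-1}\in\mO_{i-1}$, then Proposition \ref{prop:sheetstep}(ii) gives (b) at the $i$-th step, and shows that $n_i\in\mO_i$. By induction, constant centraliser dimension implies (a) and (b).

Conversely, (a) gives constancy over $U$. Condition (b) and Proposition \ref{prop:sheetstep}(i) give $n_{i-1}\in\mO_{i-1}$ for all $i$, and in particular $n_0\in\mO_0$. They also show that Proposition \ref{prop:sheetstep}(iii) applies at each step.
\end{proof}

\begin{remark}
Every sheet-valued Higgs bundle is covered by Theorem \ref{thm:sheets}. For the Dixmier sheet associated to $L$, and $a$ with generic centraliser $L$, we have $\mO=0$. The base of the tower is then the stack of equivariant $L$-bundles on the orbifold cameral curve.
\end{remark}

\section{Examples}\label{sec:examples}

We compare the construction with two known cases.

\begin{example}
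Let $G=\mathrm{SL}_2$, and let $a\neq0$ have a zero of order $n$ at $p$. Then $k=1$ and $r_1=n/2$, and the leading term $\psi=\phi_1'(0)$ is regular semisimple. Suppose that $\Phi$ vanishes to order exactly $l$ at $p$. If $l=n/2$, the modification is trivial. Otherwise, Proposition \ref{prop:sheetstep} applied to $t^{-l}\Phi$ shows that it has type $\frac N2(\frac n2-l)h$.

A filtration is now a line in $\C^2$, and it is semistable when it is not an eigenline of $\psi$. If $n$ is even, all of these lines can occur, and the local fibre of $J^\bl$ is $\C^*\times\mathbb A^{n/2-l-1}$. If $n$ is odd, $\mu_N$ exchanges the eigenlines and only one line occurs, so the local fibre is $\mathbb A^{(n-1)/2-l}$. These are the Hecke parameters of \cite{Horn1}.
\end{example}

\begin{example}
Let $\gamma\in\fg((t))$ be any element with integral characteristic. Take the fibres over $\gamma$ in Proposition \ref{prop:local}. This gives a finite decomposition of the affine Springer fibre of $\gamma$, invariant under the centraliser of $\gamma$. Each piece is a Hessenberg tower over the $\mu_N$-fixed locus in the affine Springer fibre of $t^{-r_k}\gamma_n$ for $L((u))$, where $\gamma_n$ is the nilpotent part of $\gamma$.

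If $\gamma$ is regular semisimple, the reduced base is discrete, so the reduced pieces are smooth. Suppose further that $G$ is semisimple and that $\gamma$ is elliptic and equivalued. Then the convex set has a single Galois-fixed point, semistability is automatic, and we recover the paving of \cite{GKM}.
\end{example}

\section{The Hitchin fibration for real forms}\label{sec:real}

Let $\theta$ be the holomorphic involution of $G$ attached to a real form $G_\R$, and let $\mathfrak m$ be its $(-1)$-eigenspace in $\fg$. We choose $T$ to be $\theta$-stable, and we replace $V$ by $V\oplus\theta^*V$ so that the form is $\theta$-invariant. A $G_\R$-Higgs bundle is a $G^\theta$-torsor $E$ with a section of $E(\mathfrak m)\otimes\mL$.

The rule $\Theta(E,\Phi)=(\theta E,-\theta\Phi)$ defines an involution of the stack $\mM$ of $G$-Higgs bundles. An object of $\mM^\Theta$ determines a class in the finite set $H^1(\mathbb Z/2,G)$ at each point of $\Sigma$, and this class is locally constant in families. The stack $\mM(G_\R)$ is the open and closed substack of $\mM^\Theta$ on which the class is trivial.

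Let $a$ be the characteristic of a $G_\R$-Higgs bundle, viewed as a point of the Hitchin base of $G$. Put $\mM(G_\R)_a=\mM(G_\R)\times_\mM\mM_a$. Its points are those of the finitely many $G_\R$-Hitchin fibres lying over $a$.

\begin{theorem}\label{thm:real}
The involution $\Theta$ acts on $\mN_a$. The stacks $\mM(G_\R)\times_\mM\mM_a^\bl$ form a finite decomposition of $\mM(G_\R)_a$, and each of them is a Hessenberg tower over $\mN_a^\Theta$.
\end{theorem}

\begin{proof}
The point $a$ is fixed by $\Theta$, so locally $-\theta z$ is a $W$-conjugate of $z$. We saw in Remark \ref{rmk:overU} and Section \ref{sbn:chain} that $\mN_a$, the stacks $\mY_i$, the optimal modifications and the steps of their towers do not depend on the choice of such a conjugate. They are defined by conditions on $G$-Higgs bundles and on isomorphisms between them over punctured discs. These conditions are preserved by rescaling the Higgs field and by automorphisms of $G$ which preserve the form. Hence $\Theta$ acts, commuting with $\mu_N$, on the diagram
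\[
\mM_a\longleftarrow\coprod_\bl\mM_a^\bl\longrightarrow\mN_a
\]
and on each step of the towers.

The left arrow is a monomorphism, so
\[
\Big(\coprod_\bl\mM_a^\bl\Big)^\Theta=\mM^\Theta\times_\mM\coprod_\bl\mM_a^\bl .
\]
By Remark \ref{rmk:fixed}, each term on the right is a Hessenberg tower over $\mN_a^\Theta$. It remains to restrict to the open and closed substack $\mM(G_\R)$ of $\mM^\Theta$.
\end{proof}

\begin{remark}
Suppose that $L$ is the centraliser of a Cartan subspace of $\mathfrak m$, as it is when the Higgs field is generically regular semisimple in $\mathfrak m$. Then the $(-1)$-eigenspace of the involution on $\fl$ is central. As $\nu$ is anti-invariant and nilpotent, it vanishes on the relevant components of $\mN_a^\Theta$. These components are therefore smooth stacks of equivariant bundles, and all the strata are smooth. This describes the whole fibre, including its non-regular points, whether or not $G_\R$ is quasi-split.
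\end{remark}

\end{document}
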